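\documentclass[parskip,fontsize=10pt]{scrartcl}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage{hyperref}
\setkomafont{sectioning}{\normalcolor\rmfamily\scshape}

\newtheorem{Thm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{defi}{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\mf}{\mathfrak}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{\Large Filling Functions of Stratified Nilpotent Lie Groups without the $h$-Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent\small
\textbf{Abstract.} Gruber showed that a regular isotropic subspace in the first layer of a stratified nilpotent Lie group determines the filling functions of the group in low and in high dimensions. We give a short proof of this result. The necessary horizontal maps come from one interpolation formula followed by Newton's iteration, and all upper bounds come from one count of intersection points. The proof uses no $h$-principle, no Nash implicit function theorem and no lattice.
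\end{abstract}

\section{Introduction}

The filling functions of a Riemannian manifold record how much volume is needed to bound a cycle of given volume. For the complex Heisenberg groups they were found by Burillo \cite{Burillo} and Young \cite{Young1,Young2}. Gruber \cite{Gruber} extended the computation to stratified nilpotent Lie groups whose first layer contains an $\Omega$-regular, $\Omega$-isotropic subspace $S$. Their filling functions are Euclidean up to the dimension of $S$ and, unless the group is abelian, sub-Euclidean near the top dimension.

The difficult part is the upper bounds. Gruber deduces them from two theorems of Young, whose input is a compatible system of horizontal maps on triangulations at all scales. He constructs this system from a lattice and Gromov's folded approximation theorem \cite[4.4]{GromovCC}. That theorem rests on microflexibility and the local $h$-principle, and these rest on Gromov's version of the Nash implicit function theorem \cite[2.3.2]{PDR}. Young \cite{Young1} and Wenger--Young \cite{WY} avoid this machinery for jet groups, where every smooth function has a horizontal prolongation. We know of no earlier way to avoid it under Gruber's hypothesis.

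Our proof uses the group $H$ generated by the translations and dilations of the given group. We fix a simplex $\Delta\subset S$ and attach to nearby points $h_0,\dots,h_m\in H$ the map
\[
x\mapsto \sum_i\kappa_i(x)\,h_i(x),\qquad x\in\Delta,
\]
where $(\kappa_i)$ is a partition of unity. This map is almost horizontal, and Newton's iteration makes it horizontal. Each step of the iteration is a differential operator, so simplices that fit together before the correction still do so afterwards. A fine triangulation of $H$ thus yields horizontal simplices at all places and all scales at once.

Several ideas are borrowed. Folding, and the pointwise solution of the linearised equation, are Gromov's. Gluing maps that agree near common faces appears for jet groups in \cite{Young1,WY}. It is known that Newton's method needs no smoothing operators in analytic or Gevrey classes (see \cite{Fejoz}), and our norms are a variant of those of Marco and Sauzin \cite{MS}. The count of intersection points is Young's method from \cite{Young2}, arranged here to work without a lattice and to give all the upper bounds. The lower bounds follow Burillo, as in \cite{Gruber}. We prove what we use of these ideas. Apart from textbook facts and the classical case of $\RR^n$, we quote only the existence of uniform triangulations.

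\section{Preliminaries}

The letter $C$ denotes positive constants which may change from line to line.

\subsection{Filling functions}

A Lipschitz $p$-chain in a Riemannian manifold is a finite integral combination of Lipschitz $p$-simplices. We write it as $a=\sum_i\pm a_i$, with repetitions but without cancellation. Its \emph{mass} is the sum of the integrals of the Jacobians of the $a_i$. For a contractible manifold $G$ and $p\ge1$ put
\[
F^{p+1}_G(l)=\sup_a\,\inf\{\mass(b)\mid \partial b=a\},
\]
where $a$ runs over the $p$-cycles of mass at most $l$. We write $f\preccurlyeq g$ if $f(l)\le Cg(Cl)+Cl+C$ for all $l$, and $f\sim g$ if also $g\preccurlyeq f$. On a Lie group all left-invariant metrics are bi-Lipschitz equivalent, so they have equivalent filling functions.

\subsection{Stratified nilpotent Lie groups}

Let $G$ be a simply connected Lie group whose Lie algebra is graded as $\mf g=V_1\oplus\dots\oplus V_d$, with $[V_1,V_i]=V_{i+1}$, $V_d\neq0$ and $V_{d+1}=0$. Put $n=\dim G$ and $D=\sum_i i\dim V_i$. Up to a constant factor, the \emph{curvature form} $\Omega:\Lambda^2V_1\to\mf g/V_1$ is the Lie bracket.

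\begin{defi}
A subspace $S\subset V_1$ is \emph{$\Omega$-isotropic} if $[S,S]=0$. It is \emph{$\Omega$-regular} if the map $V_1\to\Hom(S,\mf g/V_1)$, $\xi\mapsto\Omega(\xi,\cdot)$, is surjective.
\end{defi}

Since $[V_1,V_1]=V_2$, \emph{a non-zero $\Omega$-regular subspace can exist only if $d\le2$}. We therefore set up notation for $d=2$. Exponential coordinates identify $G$ with $V_1\oplus V_2$, with product and scaling automorphisms
\[
(u,z)(u',z')=(u+u',\,z+z'+\tfrac12[u,u']),\qquad s_t(u,z)=(tu,t^2z).
\]
The forms $\dd u$ and $\theta=\dd z-\frac12[u,\dd u]$ are left-invariant, and we use the metric $|\dd u|^2+|\theta|^2$. Its volume is bi-invariant. A map $f$ into $G$ is \emph{horizontal} if $f^*\theta=0$. The convex sets $B_R=\{|u|\le R,\ |z|\le R^2\}$ have volume proportional to $R^D$ and satisfy $B_R^{-1}=B_R$ and $B_RB_R\subset B_{CR}$.

The map $s_t$ stretches horizontal vectors by $t$. For $t\ge\frac12$ the $n$ singular values of its differential are at least $t/2$ and have product $t^D$. Hence every $i$-chain $c$ with $i\le n$ satisfies
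\begin{equation}\label{scale}
\mass(s_tc)\le Ct^{D-n+i}\mass(c)\qquad(t\ge\tfrac12).
\end{equation}

\subsection{The group of translations and dilations}

Let $H=G\times(0,\infty)$ be the group of transformations $h=(g,t):x\mapsto g\,s_t(x)$ of $G$. They preserve horizontality, and they are \emph{affine} maps of $V_1\oplus V_2$. We call $t=t(h)$ the \emph{height} of $h$ and put $\pi(h)=g$. Give $H$ the left-invariant metric
\[
t^{-2}|\dd u|^2+t^{-4}|\theta|^2+t^{-2}\dd t^2 .
\]
Its volume element is $t^{-D-1}\dd g\,\dd t$, and $\log t$ is $1$-Lipschitz.

\begin{defi}
A map $\phi:H\to G$ is \emph{tame} if there is a $C$ such that, for every $h\in H$, the restriction of $h^{-1}\circ\phi$ to the unit ball about $h$ is $C$-Lipschitz and takes values in $B_C$.
\end{defi}

The projection $\pi$ is tame, because $h^{-1}(\pi(y))=\pi(h^{-1}y)$.

\subsection{Triangulations and intersection numbers}

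Call a smooth triangulation of a Riemannian manifold \emph{uniform} if the number of simplices at a vertex is bounded and the path metric in which all simplices are regular with unit edges is bi-Lipschitz equivalent to the Riemannian one.

\begin{thm}[{\cite[Theorem 1.14]{Attie}, see also \cite{Bowditch}}]\label{triang}
A complete Riemannian manifold with positive injectivity radius, on which the curvature tensor and each of its covariant derivatives are bounded, has a uniform triangulation.
\end{thm}

This applies to the homogeneous manifold $H$. Finitely many barycentric subdivisions make the mesh as small as we like and preserve uniformity. Let $X$ be such a triangulation and $X^*$ the dual cell decomposition. We call $X$ \emph{fine} if all cells of $X$ and $X^*$ have diameter less than $\log2$. Heights within a cell then differ by a factor less than $2$.

Cells are regarded as Lipschitz chains by means of the barycentric subdivision of $X$. Their masses are bounded. A cell $e$ and its dual $e^*$ have the same centre $h_e$, whose height we denote by $t_e$. As $\pi(e)=h_e(\pi(h_e^{-1}e))$, inequality \eqref{scale} gives
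\begin{equation}\label{pi}
\mass\pi(e)\le Ct_e^{\,D-n+\dim e}\qquad(t_e\ge\tfrac12,\ \dim e\le n).
\end{equation}
Balls of a fixed small radius about the centres are disjoint, and the unit ball about $(g,t)$ lies in $gB_{Ct}\times[t/3,3t]$. Comparing volumes, we find for fixed $C_0$ and $\frac12\le t\le R$ that
\begin{equation}\label{count}
\#\{e\mid h_e\in B_{C_0R}\times[t,2t]\}\le C(R/t)^D .
\end{equation}

We use the classical intersection number $U\cdot V$ of chains of complementary dimension in $H$ (see \cite[Chapter X]{ST}). It is defined when each chain misses the boundary of the other. It is bilinear, depends only on the chains near their common points, and counts transverse intersections with signs. If $\dim U+\dim V=\dim H+1$ and $\partial U$ misses $\partial V$, then
\begin{equation}\label{adj}
\partial U\cdot V=\pm\,U\cdot\partial V,
\end{equation}
with a sign depending only on the dimensions. Dual cells are oriented so that $e^*\cdot e=1$. The cell $e^*$ misses all other cells of the dimension of $e$.

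\section{Filling functions of stratified nilpotent Lie groups}

\subsection{Results}

In both theorems $G$ is a stratified nilpotent Lie group with a left-invariant Riemannian metric, the numbers $d,n,D$ are as above, and $k\ge0$ is an integer.

\begin{Thm}[Euclidean filling functions]\label{Thm1}
Suppose that $V_1$ contains an $\Omega$-isotropic, $\Omega$-regular subspace $S$ of dimension $k+1$. Then
\[
F_G^{j+1}(l)\sim l^{\frac{j+1}{j}}\quad\text{for }1\le j\le k,\qquad\text{and}\qquad F_G^{k+2}(l)\preccurlyeq l^{\frac{k+1+d}{k+1}}.
\]
\end{Thm}

\begin{Thm}[Sub-Euclidean filling functions]\label{Thm2}
Under the same hypothesis,
\[
F_G^{n-j}(l)\sim l^{\frac{D-j}{D-j-1}}\quad\text{for }0\le j\le\min(k,n-2).
\]
\end{Thm}

These contain Theorems 1 and 2 of \cite{Gruber}, which also assume a lattice $\Gamma$ with $s_2(\Gamma)\subset\Gamma$, and of which the second is stated for $j\le k-1$. For $d=2$ they give Theorem 3 of \cite{Gruber}. The proof of that theorem in \cite{Gruber} passes through a lattice, which by Malcev's criterion exists only if $\mf g$ has a rational form. Our proof has no such restriction. We do not treat the further results of \cite{Gruber} on super-Euclidean growth and on divergence.

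If $d=1$, then $G=\RR^n$ and both theorems are the isoperimetric inequality of Federer and Fleming \cite{FF}. \emph{From now on $d=2$, the subspace $S$ is fixed, and $m=k+1$.} In particular $m\le n-1$.

\subsection{Tools for the proofs}

The first tool replaces the $h$-principle. It is proved in Section \ref{horizontal}.

\begin{prop}\label{skeleton}
There are a fine triangulation $X$ of $H$ and a tame map $\Phi:H\to G$, equal to $\pi$ at heights at most $4$, such that every simplex $\sigma$ of $X$ with $t_\sigma\ge\frac12$ satisfies
\[
\mass\Phi(\sigma)\le
\begin{cases}
Ct_\sigma^{\dim\sigma}&\text{if }\dim\sigma\le m,\\
Ct_\sigma^{m+2}&\text{if }\dim\sigma=m+1.
\end{cases}
\]
\end{prop}

The second tool turns such estimates into fillings. A cycle is filled by taking one dual cell for each of its intersections with the image of a cell.

\begin{prop}[{compare \cite[Proposition 8]{Young2}}]\label{fill}
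Let $X$ be a fine triangulation of $H$, let $(K,K^*)$ be $(X,X^*)$ or $(X^*,X)$, and let $1\le p\le n-1$. Let $\phi,\psi:H\to G$ be tame and equal to $\pi$ at heights at most $4$. Suppose that $\alpha<D<\alpha+\beta$ and that
\[
\mass\phi(e)\le Ct_e^\alpha,\qquad \mass\psi(e^*)\le Ct_e^\beta
\]
for all $(n-p)$-cells $e$ of $K$ with $t_e\ge\frac12$. Then $F_G^{p+1}(l)\preccurlyeq l^{\beta/(D-\alpha)}$.
\end{prop}

\begin{proof}
Let $a=\sum\pm a_i$ be a $p$-cycle of mass at most $l$, where $l\ge1$. Let $T\ge2$ be a power of $2$, to be fixed in Step 3, and take $R\ge T$ so large that $a$ lies in $B_R$. No constant below depends on $a,l,T$ or $R$. Choose $(g,\tau)$ uniformly at random in $B_R\times[1,2]$, write $\EE$ for the mean, and put
\[
A=ga\times\{\tau\},\qquad Z=ga\times[\tau,4T],\qquad \hat\phi(y)=(\phi(y),t(y)).
\]
Orient $Z$ so that $\partial Z=A-ga\times\{4T\}$. The map $\hat\phi:H\to H$ preserves heights and is the identity at heights at most $4$.

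Let $Y$ be the $(n-p)$-skeleton of $K$. Almost surely $A$ misses $Y$, and $ga$ misses the $\phi$-image of the $(n-p-1)$-skeleton. Indeed, the exceptional values of $(g,\tau)$, respectively $g$, lie in countably many Lipschitz images of sets of dimension $n$, respectively $n-1$.

\emph{Step 1: moving $A$ into the $p$-skeleton $Y^*$ of $K^*$.} This is the deformation of \cite{FF}. Each top-dimensional simplex of the barycentric subdivision is the join of an $(n-p)$-face in $Y$ and a $p$-face in $Y^*$. Write its points as $(1-\mu)y_0+\mu y_1$ with $y_0$ in the first face and $y_1$ in the second. Moving each point linearly to $y_1$ is a deformation retraction of $H\setminus Y=\{\mu>0\}$ onto $Y^*$. It has bounded speed, and its local Lipschitz constant in space is at most $C/\mu$. So the track of $A$ has mass at most $C\int_A\mu^{-p}$, and it lies between the heights $\frac12$ and $4$.

The end of the track is homologous within $Y^*$ to a cellular cycle $P$. By simplicial approximation this homology can be taken Lipschitz, and it has mass zero because $\dim Y^*=p$. Together with the track it gives a chain $Q$ in $H\setminus Y$ with
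\[
\partial Q=A-P,\qquad \mass\psi(Q)\le J:=C\int_A\mu^{-p}.
\]
Since $\mu$ is a sum of $p+1$ barycentric coordinates, the integral of $\mu^{-p}$ over a top-dimensional simplex is at most $C$. For each point $x$ of $a$, the point $(gx,\tau)$ lies in $B_{CR}\times[1,2]$ and has probability density at most $CR^{-D}$. By \eqref{count} this region meets at most $CR^D$ simplices. Fubini's theorem now gives
\begin{equation}\label{EJ}
\EE J\le Cl .
\end{equation}

\emph{Step 2: counting intersections.} For an $(n-p)$-cell $e$ of $K$ with $t_e<2T$, the number $c(e)=Z\cdot\hat\phi(e)$ is almost surely defined. It vanishes if $t_e<\frac12$, since $e$ then lies below height $1$. Let $\nu_e(g)$ be the total number of preimages of $g$ under the maps
\[
(x,y)\mapsto\phi(y)\,a_i(x)^{-1},\qquad y\in e .
\]
In left-invariant frames the differential of $(v,w)\mapsto wv^{-1}$ is $(\xi,\eta)\mapsto\Ad_v(\eta-\xi)$, and $\det\Ad_v=1$. The area formula therefore yields
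\[
\int_G\nu_e(g)\,\dd g\le l\cdot\mass\phi(e).
\]
It also shows that for almost every $g$ these preimages are interior points of differentiability with non-zero Jacobian. Each of them then gives at most one intersection of $Z$ with $\hat\phi(e)$, a transverse one, and all intersections arise in this way. So $|c(e)|\le\nu_e(g)$.

For $t=\frac12,1,2,\dots,T$ let $N_t$ be the sum of $\nu_e(g)$ over the cells with $t\le t_e<2t$. Tameness gives $\phi(e)\subset\pi(h_e)B_{Ct}$, so only cells with $\pi(h_e)\in B_{CR}$ can contribute. By \eqref{count},
\begin{equation}\label{EN}
\EE N_t\le CR^{-D}\,(R/t)^D\,l\,t^\alpha\le C_1\,l\,t^{\alpha-D}
\end{equation}
for a constant $C_1\ge1$.

\emph{Step 3: the filling.} Let $T\ge 2$ be the least power of $2$ with $T^{D-\alpha}\ge4C_1l$. Then $\EE N_T\le\frac14$. Since $\alpha+\beta>D$, the estimates \eqref{EJ} and \eqref{EN} give
\[
\EE\Big(J+\sum_{t<T}N_t\,t^\beta\Big)\le Cl\,T^{\alpha+\beta-D}\le CT^\beta .
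\]
As $N_T$ is an integer, Markov's inequality lets us fix a generic $(g,\tau)$ with $N_T=0$ and $J+\sum_{t<T}N_tt^\beta\le CT^\beta$. Consider the finite chain
\[
b=\sum_{t_e<T}c(e)\,e^* .
\]
Because $N_T=0$, we have $b\cdot e=c(e)$ whenever $t_e<2T$.

We claim that $\partial b=P$. Let $e'$ be an $(n-p+1)$-cell of $K$. As $Q$ misses $\partial e'\subset Y$, formula \eqref{adj} gives $P\cdot e'=A\cdot e'$. If $e'$ lies strictly below height $2T$, two more applications of \eqref{adj}, with the same sign, give
\[
\partial b\cdot e'=\pm\,b\cdot\partial e'=\pm\,Z\cdot\hat\phi(\partial e')=\partial Z\cdot\hat\phi(e')=A\cdot e'.
\]
Otherwise $e'$ lies strictly above height $T\ge2$, and both $\partial b\cdot e'=\pm b\cdot\partial e'$ and $A\cdot e'$ vanish. So the cellular chains $\partial b$ and $P$ have the same coefficients, which proves the claim.

It follows that $\psi(Q+b)$ has boundary $\psi(A)=ga$. Its mass is at most $J+C\sum_{t<T}N_tt^\beta\le CT^\beta\le Cl^{\beta/(D-\alpha)}$. Its translate by $g^{-1}$ fills $a$.
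\end{proof}

The last tool gives the lower bounds. Choose an orthonormal basis $v_1,\dots,v_n$ of $\mf g$ which consists of a basis of $S$, then further vectors of $V_1$, then vectors of $V_2$. Let $\xi_1,\dots,\xi_n$ be the dual left-invariant forms.

\begin{lem}[{compare \cite{Burillo}}]\label{lower}
Let $I$ be a set of at least two indices. Suppose that the $v_i$, $i\in I$, span a subalgebra and that $\gamma=\bigwedge_{i\in I}\xi_i$ is closed. Define $D_I$ by $s_t^*\gamma=t^{D_I}\gamma$. Then $F_G^{|I|}(l)\succcurlyeq l^{D_I/(D_I-1)}$.
\end{lem}

\begin{proof}
The subalgebra is an $s_t$-invariant subgroup with volume form $\gamma$. Let $b$ be an affine simplex in it with $\int_b\gamma=1$. The argument for \eqref{scale}, applied in this subgroup, shows that $\mass(\partial s_tb)\le Ct^{D_I-1}$ for $t\ge1$. The form $\gamma$ is exact and has norm $1$. By Stokes' theorem every filling of $\partial s_tb$ has mass at least $\int_{s_tb}\gamma=t^{D_I}$.
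\end{proof}

\subsection{Proofs for filling functions}

Take $X$ and $\Phi$ from Proposition \ref{skeleton}.

\subsubsection*{The proof of Theorem \ref{Thm1}}

Apply Proposition \ref{fill} with $K=X^*$, $\phi=\pi$ and $\psi=\Phi$. By \eqref{pi} we may take $\alpha=D-p$. The cells $e^*$ are the $(p+1)$-simplices of $X$, so we may take $\beta=p+1$ if $p\le k$, and $\beta=k+3$ if $p=k+1$. As $d=2$, this gives the upper bounds.

For the lower bounds use Lemma \ref{lower} with $I=\{1,\dots,j+1\}$. These $v_i$ lie in $S$ and hence commute. The corresponding $\xi_i$ are components of $\dd u$ and hence closed. Finally $D_I=j+1$. \qed

\subsubsection*{The proof of Theorem \ref{Thm2}}

Now exchange the roles: let $K=X$, $\phi=\Phi$, $\psi=\pi$ and $p=n-j-1$. The cells $e$ are simplices of dimension $j+1\le m$, so we may take $\alpha=j+1$. By \eqref{pi} we may take $\beta=D-j$. Proposition \ref{fill} gives the upper bound.

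For the lower bound let $I=\{j+1,\dots,n\}$, so that $D_I=D-j$. The span of these $v_i$ contains $V_2$ and is thus a subalgebra. Since $[S,S]=0$, each $\dd\xi_i$ is a combination of forms $\xi_q\wedge\xi_r$ with $v_q,v_r\in V_1$ and $r>m$, and it vanishes unless $v_i\in V_2$. Every such $\xi_r$ is already a factor of $\gamma$ other than $\xi_i$. Hence $\dd\gamma=0$, and Lemma \ref{lower} applies. \qed

\section{Horizontal approximation}\label{horizontal}

It remains to prove Proposition \ref{skeleton}. Fix linear coordinates on $S$ and an $m$-simplex $\Delta\subset S$ with barycentric coordinates $\lambda_0,\dots,\lambda_m$. The inclusion $\iota:\Delta\to G$ is horizontal because $S$ is $\Omega$-isotropic.

\subsection{Some definitions}

For a smooth map $v$ from $\Delta$ to a finite-dimensional normed space, let $|v|_q$ be the largest supremum norm of a partial derivative of order $q$. For $\rho>0$ put
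\[
\|v\|_\rho=\sum_{q\ge0}\Big(\frac{\rho^q}{q!}\Big)^2|v|_q .
\]
The maps of finite norm form a Banach space. We regard $\dd v$ as the tuple of first partial derivatives, with the maximum norm. For a bilinear map $\omega$ and $0<\delta<\rho$ we have
\begin{equation}\label{gevrey}
\|\omega(v,w)\|_\rho\le|\omega|\,\|v\|_\rho\|w\|_\rho,\qquad \|\dd v\|_{\rho-\delta}\le\delta^{-2}\|v\|_\rho .
\end{equation}
The first inequality follows from Leibniz's rule and $\binom qi\le\binom qi^2$. The second follows from $(q+1)(\rho-\delta)^q\delta\le\rho^{q+1}$.

Unlike analytic norms, these norms admit partitions of unity.

\begin{lem}\label{cutoff}
There are $r>0$ and functions $\kappa_0,\dots,\kappa_m$ on $\Delta$ such that $\sum_i\kappa_i=1$, $\|\kappa_i\|_{3r}<\infty$, and $\kappa_i$ vanishes near the face $\{\lambda_i=0\}$.
\end{lem}

\begin{proof}
Let $\varphi(y)=\exp(-1/y)$ for $y>0$ and $\varphi(y)=0$ otherwise. Cauchy's estimate on the circle of radius $y/2$ about $y>0$ gives
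\[
|\varphi^{(q)}(y)|\le q!\,(2/y)^q\exp\big(-\tfrac2{3y}\big)\le3^q\,q!^2 .
\]
Put $c=1/(2m+2)$. A suitable multiple $\chi$ of a primitive of $\varphi(y-c)\varphi(2c-y)$ equals $0$ for $y\le c$ and $1$ for $y\ge2c$. Set $\kappa_i=\chi(\lambda_i)\prod_{j<i}(1-\chi(\lambda_j))$. These functions have finite norm for small $r$, by the estimate above and \eqref{gevrey}. Their sum is $1-\prod_j(1-\chi(\lambda_j))=1$, since at each point some $\lambda_j$ is at least $2c$.
\end{proof}

\subsection{Newton's iteration}

As $S$ is $\Omega$-regular, there is a subspace $W\subset V_1$ such that $L:W\to\Hom(S,V_2)$, $w\mapsto[w,\cdot]$, is an isomorphism. Let $f=(u,z):\Delta\to G$ be smooth, and suppose that $w\mapsto[w,\dd u_x]$ is an isomorphism $W\to\Hom(S,V_2)$ for every $x\in\Delta$. Define $w:\Delta\to W$ and $\cN f:\Delta\to G$ by
\[
[w,\dd u]=f^*\theta,\qquad \cN f=f\cdot(w,0)=(u+w,\ z+\tfrac12[u,w]).
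\]
Substitution into $\theta$ shows that the new error is quadratic:
\begin{equation}\label{quadratic}
(\cN f)^*\theta=f^*\theta-[w,\dd u]-\tfrac12[w,\dd w]=-\tfrac12[w,\dd w].
\end{equation}
The operator $\cN$ is \emph{local}: if two maps agree on a relatively open subset of $\Delta$, so do their images under $\cN$. It is also \emph{equivariant}: $\cN(h\circ f)=h\circ\cN f$ for $h=(g,t)\in H$. Indeed, $h$ multiplies $\dd u$ by $t$ and $f^*\theta$ by $t^2$, and hence $w$ by $t$.

\begin{lem}\label{newton}
Let $r$ be as in Lemma \ref{cutoff}. There is an $\eps_0>0$ such that, whenever $\|f-\iota\|_{3r}\le\eps_0$, all iterates $\cN^if$ are defined and converge in $C^1$ to a horizontal map $\cN^\infty f$ of $C^1$-norm at most $C$.
\end{lem}

\begin{proof}
The equation for $w$ reads $w=L^{-1}(f^*\theta-[w,\dd u-\dd\iota])$. By \eqref{gevrey} there is an $\eta>0$, independent of $\rho$, such that for $\|\dd u-\dd\iota\|_\rho\le\eta$ the right-hand side is a $\frac12$-contraction in $w$, both pointwise and for $\|\cdot\|_\rho$. In that case $\cN f$ is defined and $\|w\|_\rho\le C\|f^*\theta\|_\rho$.

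Write $\cN^if=f_i=(u_i,z_i)$, let $w_i$ be the correction belonging to $f_i$, and put
\[
\rho_i=(1+2^{-i})r,\qquad E_i=\|f_i^*\theta\|_{\rho_i}.
\]
If $\|\dd u_i-\dd\iota\|_{\rho_i}\le\eta$, then \eqref{gevrey} and \eqref{quadratic} give
\[
\|w_i\|_{\rho_i}\le ME_i,\qquad\|\dd w_i\|_{\rho_{i+1}}\le M4^iE_i,\qquad E_{i+1}\le M4^iE_i^2,
\]
with $M$ independent of $i$ and $f$. Since $\iota^*\theta=0$, the inequalities \eqref{gevrey} allow us to choose $\eps_0$ so small that $\|\dd u_0-\dd\iota\|_{2r}\le\eta/2$ and $ME_0\le\min(1/8,\eta/4)$. Induction then gives
\[
E_i\le8^{-i}E_0,\qquad\|\dd u_i-\dd\iota\|_{\rho_i}\le(1-2^{-i-1})\eta
\]
for all $i$. So the increments $w_i$ of $u_i$, and then the increments $\frac12[u_i,w_i]$ of $z_i$, are at most $C8^{-i}$ in the norm $\|\cdot\|_r$. This norm dominates the $C^1$-norm up to a constant. The limit is horizontal because $E_i\to0$.
\end{proof}

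\subsection{The folded skeleton}

\begin{proof}[Proof of Proposition \ref{skeleton}]
For $h_0,\dots,h_m\in H$ define, with the sum taken in $V_1\oplus V_2$,
\begin{equation}\label{formula}
f(x)=\sum_{i=0}^m\kappa_i(x)\,h_i(x),\qquad x\in\Delta .
\end{equation}
Since $h_0^{-1}$ is affine and $\sum_i\kappa_i=1$,
\[
h_0^{-1}(f(x))-x=\sum_i\kappa_i(x)\big((h_0^{-1}h_i)(x)-x\big).
\]
If the $h_i$ are within distance $\eps\le1$ of each other, the affine maps in brackets have coefficients at most $C\eps$, so $\|h_0^{-1}\circ f-\iota\|_{3r}\le C\eps$. Fix $\eps$ with $C\eps\le\eps_0$. By Lemma \ref{newton} and equivariance, $\cN^\infty f$ then exists and is horizontal, and $h_0^{-1}\circ\cN^\infty f$ has $C^1$-norm at most $C$. Let $X$ be a fine triangulation of $H$ of mesh at most $\eps$.

\emph{The $m$-skeleton.} The barycentric subdivision of $X^{(m)}$ is a union of $m$-simplices. Each such simplex $\sigma$ has vertices $h_0,\dots,h_m$, where $h_i$ is the centre of an $i$-simplex of $X$. Identify $\sigma$ with $\Delta$ by sending $h_i$ to the vertex $\lambda_i=1$. Let $f_\sigma$ be the map \eqref{formula}, and put $\Phi_0|_\sigma=\cN^\infty f_\sigma$.

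Suppose that $\sigma$ and $\sigma'$ share the face with vertices $h_i$, $i\in I$. Both identifications take it to the same face of $\Delta$, by the same map. Near that face all $\kappa_i$ with $i\notin I$ vanish, so $f_\sigma=f_{\sigma'}$ there. By locality the same holds for all iterates and for their limits. Hence $\Phi_0$ is well defined on $X^{(m)}$, and it is horizontal on each simplex of the subdivision.

\emph{The higher skeleta.} We extend $\Phi_0$ by coning with dilations, as in \cite{Gruber}. Let $\sigma$ be a simplex of $X$ on whose boundary $\Phi_0$ is already defined, and write $h_\sigma^{-1}\circ\Phi_0=(u,z)$ on $\partial\sigma$. In the linear structure of $\sigma$, put
\[
\Phi_0\big((1-\lambda)h_\sigma+\lambda y\big)=h_\sigma\big(\lambda u(y),\lambda^2z(y)\big),\qquad y\in\partial\sigma,\quad 0\le\lambda\le1.
\]
Replacing $h$ by a point at bounded distance changes $h^{-1}\circ\Phi_0$ by an affine map from a compact family. So, by induction on the dimension, the maps $h_\sigma^{-1}\circ\Phi_0|_\sigma$ are uniformly bounded and uniformly Lipschitz. For the same reason $\Phi_0$ is tame.

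Now let $t_\sigma\ge1$. The map $h_\sigma$ stretches horizontal vectors by $t_\sigma$ and all vectors by at most $t_\sigma^2$. If $\dim\sigma\le m$, then $\Phi_0|_\sigma$ is horizontal and has mass at most $Ct_\sigma^{\dim\sigma}$. If $\dim\sigma=m+1$, the $m$ derivatives in the direction of $y$ are horizontal, so the mass is at most $Ct_\sigma^{m+2}$.

\emph{Small heights.} Let $\zeta$ be the function of the height which is $0$ up to $4$, is $1$ from $5$ on, and is linear in between. Put $\Phi=\zeta\Phi_0+(1-\zeta)\pi$. This map is tame, because $\zeta$ is Lipschitz on $H$ and $H$ acts affinely. It equals $\pi$ at heights at most $4$. On simplices with $t_\sigma\ge10$ it equals $\Phi_0$, and for $\frac12\le t_\sigma\le10$ the required bounds follow from tameness.
\end{proof}

\end{document}
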